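\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{CONSERVED GENERATORS OF THE QUANTUM MODULAR GROUP FOR THE PUNCTURED
TORUS IN (2+1)-DIMENSIONAL GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum modular group of 2+1 gravity with negative cosmological constant
is shown to be generated by an so$(2,2)$ algebra of conserved quantities when
the spatial torus carries a particle, a cusp or a black hole horizon, provided
the anti-de Sitter radius is at least $\hbar/\pi$. The algebra acts
irreducibly and its Casimirs are computed exactly. The value $3\hbar^2/4$
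found by Moncrief and Nelson for the empty torus is one point of this family.
The proof rests on an operator form of McShane's identity. The extension to
so$(2,3)$ cannot act at fixed mass, but acts irreducibly on towers of masses.
\end{abstract}

\section{Holonomy Quantisation}

Moncrief and Nelson \cite{mn} showed that, for topology $\IR\times T^2$ and
$\Lambda=-1/\alpha^2$, the holonomy parameters with
$[r_1^\pm,r_2^\pm]=\mp i\hbar/\alpha$ give six quadratic constants of motion
obeying
\be
[j_a^\pm,j_b^\pm]=2i\hbar\,\epsilon_{abc}\,j^{c\pm},\qquad [j_a^+,j_b^-]=0 .
\label{alg}
\ee
Their Casimirs are $j_a^\pm j^{a\pm}=3\hbar^2/4$ in signature $(-++)$. The
modular generators are products of the operators
\be
U_T^\pm=\exp\frac{i}{2\hbar}(j_0^\pm+j_1^\pm),\qquad
U_S^\pm=\exp\frac{i\pi}{2\hbar}j_0^\pm ,
\label{gen}
\ee
and the Hamiltonian enlarges Eq.~\ref{alg} to so$(2,3)$. This construction and
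its sequels \cite{cn} depend on the two holonomies commuting, which makes the
modular action linear.

On a punctured torus the commutator of the holonomies has trace
$-2\cosh(\ell^\pm/2)$ in the two SL$(2,\IR)$ factors. Real $\ell^\pm$ describe
a horizon, $\ell^\pm=0$ a cusp, and imaginary $\ell^\pm$ a particle with cone
angles $|\ell^\pm|<2\pi$. Unequal values correspond to spin. The phase space
is a product of two Teichm\"uller spaces with opposite symplectic forms, and
the modular action is nonlinear. Its quantisation \cite{cf,ks} has Hilbert
space $\overline{\cH}_{\lambda^+}\otimes\cH_{\lambda^-}$, recalled below, where
\be
b^2=\frac{\hbar}{4\pi\alpha},\qquad \lambda=\frac{\ell}{4\pi b},\qquad
-\frac1{4b^2}<\lambda^2<\infty .
\label{par}
\ee
The kernel of $S$ is known \cite{tv,dk}, and mapping class group
representations have also been constructed on Virasoro blocks \cite{bg}. These
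works represent the discrete group only. To my knowledge no counterpart of
Eqs.~\ref{alg}--\ref{gen} has been given. The following is proved in
Section~2.

\medskip\noindent
{\it Let $\alpha\ge\hbar/\pi$, that is $b\le1/2$. For all $\lambda^\pm$ in
Eq.~\ref{par}, the space $\overline{\cH}_{\lambda^+}\otimes\cH_{\lambda^-}$
carries an irreducible unitary representation of the universal cover of
${\rm SO}_0(2,2)$ whose generators satisfy Eq.~\ref{alg} and give the quantum
modular transformations, up to phases, by Eq.~\ref{gen}. Its Casimirs are
\be
j_a^\pm j^{a\pm}=\hbar^2-\left[\frac{\alpha\,((\ell^\pm)^2+4\pi^2)}{4\pi}
+\frac{\hbar^2}{16\pi\alpha}\right]^2 ,
\label{cas}
\ee
and no other value is possible for generators acting irreducibly on each
factor.}
\medskip

It suffices to treat one factor. Put $\eta=(b+b^{-1})/2$ and let $\beta$ stand
for either $b$ or $b^{-1}$. Faddeev's quantum dilogarithm $\Phi=e^{i\theta}$
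(the function $e_b$ of \cite{ka}) is meromorphic, and $\theta$ is holomorphic
for $|\im y|<\eta$, real on $\IR$, and exponentially small as
$\re y\to-\infty$. It satisfies
\be
\frac{\Phi(y-i\beta/2)}{\Phi(y+i\beta/2)}=1+e^{2\pi\beta y},\qquad
\theta(y)+\theta(-y)=\pi y^2+\frac{\pi}{12}(b^2+b^{-2}).
\label{phi}
\ee
On $\cH_\lambda=L^2(\IR)$ let $[p,x]=1/(2\pi i)$ and $X=x+p$, and let $P$ be
parity. For real $\lambda$ the shear coordinates are $X$, $-\lambda-2x$ and
$2x-X$. The Dehn twist $T$ and the element $R$ of order three are represented
by
\be
D=e^{2\pi ix^2}\Phi(X),\qquad
R_\lambda=\rho\,e^{2\pi ix^2}e^{i\pi X^2/2}P\,
e^{-i\pi\lambda X-i\pi\lambda^2/2},
\label{DR}
\ee
with $\rho$ a phase. Conjugation by $R_\lambda$ permutes the shear coordinates,
\be
R_\lambda^{-1}XR_\lambda=-\lambda-2x,\qquad
R_\lambda^{-1}xR_\lambda=\tfrac12(X-\lambda)-x .
\label{rot}
\ee
Hence $R_0^3$ is a scalar and $R_\lambda^3=e^{-i\pi\lambda^2}R_0^3$. By
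Eq.~\ref{phi}, $(D^{-1}R_\lambda)^2$ is also a constant times
$e^{-i\pi\lambda^2}$. Choose $\rho$ so that
\be
(D^{-1}R_\lambda)^2=R_\lambda^3=\zeta,\qquad
\zeta=\zeta_0e^{-i\pi\lambda^2},\quad|\zeta_0|=1 .
\label{rel}
\ee
This is a projective representation of $\Gamma={\rm PSL}(2,\IZ)$, with $S$
represented by $D^{-1}R_\lambda$.

The twist was diagonalised by Kashaev \cite{ka}. The functions
\be
\chi_s(x)=\frac{\Phi(s+x+i\eta-i0)}{\Phi(s-x-i\eta+i0)}\,
e^{-2\pi i(x+i\eta)s-i\pi s^2}=\chi_{-s}(x)
\label{chi}
\ee
are orthogonal and complete for the measure
$4\sinh(2\pi bs)\sinh(2\pi s/b)\,ds$ on $s>0$. Writing $s$ also for the
positive operator that they diagonalise, which has simple spectrum,
\be
D=e^{2\pi is^2},\qquad
L_\beta\equiv e^{2\pi\beta x}+e^{2\pi\beta p}+e^{-2\pi\beta x}
=2\cosh2\pi\beta s .
\label{spec}
\ee
The sum may be read as a sum of quadratic forms, since wave packets of the
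$\chi_s$ lie in the three form domains. The operator $L_b$ is the trace of the
holonomy along the twisting curve. Thus $r_2=4\pi bs$ and
$D=\exp(i\alpha r_2^2/2\hbar)$, as on the empty torus.

To include particles, define
\be
c_\pm=e^{-2\pi i\lambda s}\,\Phi(\pm\lambda-2s)^{\mp1},\qquad
\hat R=c_+R_\lambda c_+^{-1}.
\label{c}
\ee
For real $\lambda$ the pair $(D,\hat R)$ is unitarily equivalent to
$(D,R_\lambda)$. For imaginary $\lambda$ the representation is defined by
analytic continuation of $\hat R$. Its unitarity is established in
Section~2.2.

\section{Constants of the Motion}

The method is to show that $\cH_\lambda$, as a representation of $\Gamma$, has
the same von Neumann dimension as a discrete series representation of
SL$(2,\IR)$. The dimension will be read off from a sum over simple closed
curves. Convergence of that sum is first proved for certain complex $\lambda$.

\subsection{Shear Variables}

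In this subsection $\lambda=u+i\beta/2$ with $u$ real. Diagonalise $X$, so that
$x=(i/2\pi)\partial_X$, and put
\be
N_{m,n}(\psi)=\|e^{\pi\beta(mx+nX)}\psi\|^2
=\int|\psi(X+im\beta/2)|^2z^n\,dX,\qquad z=e^{2\pi\beta X}.
\label{N}
\ee
Two standard facts control the domains. First, linear combinations of
Gaussians $e^{-ax^2+a'x}$, $\re a>0$, form a common core for any finite set of
these exponentials, as one sees by applying
$e^{-\epsilon p^2}e^{-\epsilon x^2}$. Second, for $m\neq0$, $N_{m,n}(\psi)$ is
finite exactly when $\psi$, times a suitable phase $e^{iaX^2}$, is in the Hardy
space of the strip between $\IR$ and $\IR+im\beta/2$. The product of a Hardy
function with a holomorphic function of exponential growth is again Hardy if
and only if its boundary values are square integrable.

With $m'=m+2n$, Eqs.~\ref{DR}--\ref{rot} then give
\begin{align}
N_{m,n}(D\psi)&=\int|(\Phi\psi)(X+im'\beta/2)|^2z^n\,dX,\label{ruleD}\\
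N_{m,n}(R_\lambda\psi)&=e^{\pi\beta u(1-m')}N_{-m',(m+1)/2}(\psi).\label{ruleR}
\end{align}
Eq.~\ref{ruleD} holds when $0<|m'|\beta<2\eta$ and some $N_{m',n'}$ of $\psi$
or of $\Phi\psi$ is finite. Eq.~\ref{ruleR} holds on the domain of
$R_\lambda$, by testing against Gaussians.

The forms $h_1=N_{1,0}$, $h_2=N_{-1,1}$, $h_3=N_{-1,0}$ are quantum versions of
Penner's horocyclic lengths \cite{pe}. Their sum is the form of $L_\beta$,
whose domain is denoted $\cD_\beta$. Since
$|\Phi(X\pm i\beta/2)|^2=(1+z)^{\mp1}$,
\be
\begin{gathered}
(h_1+h_2)(D\psi)=h_1(\psi),\qquad h_3(D\psi)=(h_2+h_3)(\psi),\\
(h_1,h_2,h_3)(R_\lambda\psi)=(h_2,h_3,e^{2\pi\beta u}h_1)(\psi).
\end{gathered}
\label{h}
\ee
In particular $D$ and $R_\lambda$ are isomorphisms of $\cD_\beta$.
Eq.~\ref{rel} remains true there: the square is computed pointwise in $X$, and
the cube on Gaussians.

Let $\mu(\psi)=\|e^{-\pi\beta s}\psi\|^2$. For $\psi\in\cD_\beta$,
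\be
\lim_{n\to\infty}h_1(D^n\psi)=\lim_{n\to\infty}h_3(D^{-n}\psi)=\mu(\psi).
\label{lim}
\ee
All these forms are bounded by that of $L_\beta$, so it is enough to take
$\psi=\int a(s)\chi_s\,ds$ with $a\in C_c^\infty(0,\infty)$. For large $|x|$,
$\chi_s(x)=O(e^{-2\pi\eta|x|})$ and $2\eta>\beta$. By the Riemann--Lebesgue
lemma and dominated convergence this region does not contribute in the limit.
For bounded $x$, $\chi_s(x)$ is a smooth multiple of
$(s+x-i0)^{-1}+(s-x+i0)^{-1}$. On integration against $a(s)e^{2\pi ins^2}$,
only the first pole survives as $n\to+\infty$. Thus
$D^n\psi=e^{2\pi inx^2}\psi_\infty+o(1)$, where $\psi\mapsto\psi_\infty$ is an
isometry which turns $s$ into $-x$. As $n\to-\infty$ only the second pole
survives, and $s$ becomes $+x$. This proves Eq.~\ref{lim}.

Following Bowditch's treatment of the classical identity \cite{mc}, the form
$h_1$ is now distributed over a binary tree. Put $A=D$ and $B=R_\lambda D$, and
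let $\psi_w$ result from applying to $\psi$, in turn, the letters of a word $w$
in $A,B$. By Eq.~\ref{h},
$$h_1(\psi)=h_1(A\psi)+h_1(B\psi).$$
There is therefore a measure on infinite words which gives mass $h_1(\psi_w)$
to those beginning with $w$. By Eq.~\ref{lim} the word $AAA\ldots$ has mass
$\mu(\psi)$. Eq.~\ref{rel} gives $R_\lambda B=D^{-1}R_\lambda$, so that
$h_1(B^n\psi)=e^{-2\pi\beta u}h_3(D^{-n}R_\lambda\psi)$, and Eq.~\ref{lim}
also gives the mass of $BBB\ldots$. The nonconstant words thus have mass
\be
\delta(\psi)=h_1(\psi)-\mu(\psi)-e^{-2\pi\beta u}\mu(R_\lambda\psi)\ \ge0 .
\label{delta}
\ee

The basic estimate is that, for $\beta=b\le1/2$ and $\psi\in\cD_b$,
\be
\lim_{n\to\infty}\sum_{|w|=n}\delta(\psi_w)=0 .
\label{decay}
\ee
To prove it, note that $3b<2\eta$, and that by Eq.~\ref{phi}
$$
|\Phi(X+3ib/2)|^{-2}=1+\sigma z+\sigma z^2+z^3,\qquad
\sigma=1+2\cos2\pi b^2\ge1 .
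$$
Put $Y=\min(N_{3,0},N_{3,-1})$, suppose $Y(\psi)<\infty$, and define
$$
J_n(\psi)=\int\frac{|\psi(X+3ib/2)|^2\,z^n}{1+\sigma z+\sigma z^2+z^3}\,dX .
$$
Eqs.~\ref{ruleD}--\ref{ruleR} give
\be
\begin{aligned}
N_{3,0}(A\psi)&=J_0(\psi),& N_{3,-1}(B\psi)&=J_2(\psi),\\
N_{1,1}(A\psi)&=J_1(\psi),& N_{1,-1}(B\psi)&=e^{2\pi bu}J_1(\psi).
\end{aligned}
\label{J}
\ee
As $(1+z+z^2)/(1+z+z^2+z^3)\le\min(1,z^{-1})$, the first line implies
\be
Y(A\psi)+Y(B\psi)+J_1(\psi)\le Y(\psi),
\label{lyap}
\ee
and iteration gives $\sum_wJ_1(\psi_w)\le Y(\psi)$, the sum being over all
finite words. By Eq.~\ref{ruleD}, $h_1(B\phi)=h_2(D\phi)\le N_{1,1}(\phi)$ and
$h_1(A\phi)\le N_{1,-1}(\phi)$. The second line of Eq.~\ref{J} then shows that
the words whose first two letters differ have mass at most
$(1+e^{2\pi bu})J_1(\psi)$. A nonconstant word changes letter somewhere, so
$$
\sum_{|w|=n}\delta(\psi_w)\le(1+e^{2\pi bu})\sum_{|w|\ge n}J_1(\psi_w)
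\longrightarrow0 .
$$
This covers Gaussians. The left side is a nonnegative form bounded by $h_1$,
so Eq.~\ref{decay} follows on all of $\cD_b$.

\subsection{Length Variables}

Define
\be
g=c_-/c_+=\Phi(\lambda-2s)\Phi(-\lambda-2s),\qquad
V=g\hat R=c_-R_\lambda c_+^{-1}.
\label{V}
\ee
For $\lambda=u+i\beta/2$, Eq.~\ref{phi} gives
$|c_\pm|^2=e^{2\pi\beta s}+e^{\pm2\pi\beta u}e^{-2\pi\beta s}$. So $c_\pm$ map
$\cD_\beta$ onto $L^2$, and Eqs.~\ref{h} and \ref{delta} yield
$\|V^{\pm1}\|\le e^{C|u|}$ and
\be
\|V\phi\|^2-\|\phi\|^2=(e^{2\pi\beta u}-1)\,\delta(c_+^{-1}\phi).
\label{jump}
\ee
For real $\lambda$, $V$ is unitary. Vectors of bounded spectral support in $s$
lie in $\cD_{1/b}$. Between such vectors the matrix elements of $V^{\pm1}$ are
holomorphic for $0<\im\lambda<1/(2b)$, continuous up to the boundary, and of
exponential growth. The three lines theorem, applied after multiplication by
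$e^{-\lambda^2}$, shows that $V^{\pm1}$ are bounded operators, locally
uniformly in this closed strip. By the reflection
$V(\bar\lambda)=V(\lambda)^{*-1}$ they are norm holomorphic for
$|\im\lambda|<1/(2b)$. The same holds for $g^{\pm1}$ and hence for
$\hat R^{\pm1}$, and $\hat R$ obeys Eq.~\ref{rel} throughout.

The next step is the symmetry
\be
\hat R(-\lambda)=\hat R(\lambda).
\label{even}
\ee
It is a known property of the modular kernel \cite{tv,dk}, and
Eqs.~\ref{Lp}--\ref{mac} below appear in \cite{dk}. A proof is included
because the normalisation matters. Let $\lambda$ be real, $\beta=b$ and
$E=e^{-\pi bX}$. By Eq.~\ref{rot} the form of
$L'_\lambda=R_\lambda^{-1}L_bR_\lambda$ is
$e^{\pi b\lambda}N_{1,-1/2}+e^{-\pi b\lambda}(N_{-1,1/2}+N_{-1,-1/2})$. By
Eqs.~\ref{DR} and \ref{ruleD} this says that, as forms,
\be
L'_\lambda=e^{\pi b\lambda}DED^{-1}+e^{-\pi b\lambda}D^{-1}ED .
\label{Lp}
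\ee

Represent a vector by $a(s)=\int\overline{\chi_s}\,\psi\,dx$. Let $\cC$ consist
of the even functions which are holomorphic near $|\im s|\le b/2$ and decay
there faster than any exponential. Gaussians belong to $\cC$. Indeed, raising
the $x$ contour shows that $a$ is holomorphic, with an exponential bound whose
rate is independent of the Gaussian. The same bound applies to
$(2\cosh2\pi bs)^na$, which represents $L_b^n\psi$. Eqs.~\ref{phi} and
\ref{chi} give, on Gaussians,
\be
(Ea)(s)=i\,\frac{a(s+ib/2)-a(s-ib/2)}{2\sinh2\pi bs}.
\label{E}
\ee
This difference operator is symmetric on $\cC$, by a shift of contour, because
$\sinh(2\pi s/b)$ changes sign under $s\to s\pm ib/2$. Gaussians are a core for
$E$, so $\cC$ lies in the domain of $E$ and Eq.~\ref{E} holds on it. Since
$D\cC=\cC$, on $\cC$ one has
\be
(L'_\lambda a)(s)=\frac{i}{\sinh2\pi bs}\sum_\pm\pm
\cosh\pi b(\lambda\pm2s+ib/2)\;a(s\pm ib/2).
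\label{mac}
\ee
By Eq.~\ref{phi} the unimodular function $W=c_+(\lambda)/c_+(-\lambda)$ is even
in $s$, satisfies $W\cC=\cC$, and obeys
$$
\frac{W(s)}{W(s\pm ib/2)}=
\frac{\cosh\pi b(-\lambda\pm2s+ib/2)}{\cosh\pi b(\lambda\pm2s+ib/2)} .
$$
Thus $WL'_\lambda W^{-1}=L'_{-\lambda}$ on $\cC$. As $\cC$ contains a form
core, the self-adjoint operators agree. Therefore
$R_{-\lambda}WR_\lambda^{-1}$ commutes with $L_b$, and
$\hat R(-\lambda)=\varepsilon\hat R(\lambda)$ for some function
$\varepsilon$ of $s$. The quadratic relation in Eq.~\ref{rel}, at $\pm\lambda$,
gives $\hat R\varepsilon\hat R^{-1}=\varepsilon^{-1}$. Since $\hat R^3$ is a
scalar, $\varepsilon^2=1$. But $\varepsilon$ is norm continuous in $\lambda$
and equals $1$ at $\lambda=0$. Hence $\varepsilon=1$, which is Eq.~\ref{even}.

It follows that $V$, $g$ and $\hat R$ are holomorphic functions of
$$\omega=\cosh2\pi b\lambda\in\mathbb{C}\setminus(-\infty,-1].$$
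By evenness and reflection they are unitary for real $\omega>-1$, which is
exactly the range of Eq.~\ref{par}. The upper half plane of $\omega$
corresponds to the half strip $\re\lambda>0$, $0<\im\lambda<1/(2b)$. On its top
side $|g|\le1$, and $\|V^{-1}\|\le1$ by Eqs.~\ref{delta} and \ref{jump} with
$\beta=1/b$. The Phragm\'en--Lindel\"of principle, applied to the matrix
elements above, gives
\be
\|V^{-1}\|\le1,\qquad\|g\|\le1\qquad\hbox{for }\im\omega>0 .
\label{contr}
\ee

\subsection{A Quantum McShane Identity}

For an operator function $Z(\omega)$ write $Z^\dagger=Z(\omega')^*$, and define
the kernels
\be
K_Z(\omega',\omega)=i\,\frac{Z^\dagger Z-1}{\omega-\bar\omega'},\qquad
M(\omega',\omega)=i\,\frac{1-g^\dagger g}{\omega-\bar\omega'} .
\label{K}
\ee
The operator form of Pick's theorem \cite{rr} states that
$i(1-\Theta^\dagger\Theta)/(\omega-\bar\omega')$ is a positive semidefinite
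kernel for every holomorphic family of contractions $\Theta$ on the upper half
plane. By Eq.~\ref{contr}, $K_V$ and $M$ are positive semidefinite. They extend
continuously to real $\omega,\omega'>-1$, where $V$ and $g$ are holomorphic and
unitary.

From now on $A=D$ and $B=\hat RD$, and $U_w$ is the operator of the word $w$.
Eq.~\ref{rel} reads $V=DVg^{-1}VD$ and $(g^{-1}V)^3=\zeta$. The rule
$K_{Z_1Z_2}=K_{Z_2}+Z_2^\dagger K_{Z_1}Z_2$ turns these into
\begin{align}
K_V&=A^\dagger K_VA+B^\dagger(M+K_V)B,\label{rec}\\
K_\zeta&=\sum_{j=0}^2(\hat R^j)^\dagger
\bigl(K_V+\hat R^\dagger M\hat R\bigr)\hat R^j .\label{tot}
\end{align}
Iterate Eq.~\ref{rec} $n$ times and take the expectation value in a fixed
vector $\phi$. The remainder is
$$
\kappa_n(\omega',\omega)=\sum_{|w|=n}\langle\phi,U_w^\dagger K_VU_w\phi\rangle ,
$$
and both $\kappa_n$ and $\kappa_0-\kappa_n$ are positive semidefinite kernels.

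This remainder tends to zero. The half line $\lambda=u+ib/2$, $u>0$, lies
inside the half strip, and on it $\kappa_n(\omega,\omega)\to0$ by
Eqs.~\ref{decay} and \ref{jump}. Fix $\omega'$ in the upper half plane. By the
Cauchy--Schwarz inequality the holomorphic functions $\kappa_n(\omega',\cdot)$
are locally bounded, uniformly in $n$, and tend to zero on that half line. By
Vitali's theorem they tend to zero everywhere, in particular at $\omega'$.
Finally, positivity of the two kernels gives
$$
\bigl|\kappa_n(\omega,\omega)^{1/2}-\kappa_n(\omega',\omega')^{1/2}\bigr|^2
\le\kappa_0(\omega,\omega)+\kappa_0(\omega',\omega')
-2\re\kappa_0(\omega',\omega).
$$
The right side is independent of $n$ and vanishes as $\omega'\to\omega$. So
$\kappa_n(\omega,\omega)\to0$ for real $\omega>-1$ as well.

At real $\omega'=\omega$ one has $M=-ig^{-1}dg/d\omega\ge0$ and
$K_\zeta=\pi\,d\lambda^2/d\omega>0$. Their ratio is
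\be
f(s)=\frac{\theta'(\lambda-2s)-\theta'(-\lambda-2s)}{2\pi\lambda}\ \ge0,
\label{f}
\ee
understood as a limit at $\lambda=0$. Rescale $\hat R$ and $D^{-1}\hat R$ by
phases to obtain a true unitary representation $U$ of $\Gamma$. In
Eqs.~\ref{rec}--\ref{tot}, $M$ is conjugated by the elements $R^j$ and
$BU_wR^j$, with $j=0,1,2$ and $w$ any finite word. These label the three
vertices of a Farey triangle and all successive mediants. They therefore
represent each coset in $\langle T\rangle\backslash\Gamma$, that is each
nonperipheral simple closed curve, exactly once. Hence
\be
\sum_{\gamma\in\langle T\rangle\backslash\Gamma}
U(\gamma)^{-1}f(s)\,U(\gamma)=1 ,
\label{mcs}
\ee
with strong convergence because the terms are positive.

As $b\to0$ at fixed $\ell$ and $r=4\pi bs$, $f$ tends to
$(2/\ell)\log[(e^r+e^{\ell/2})/(e^r+e^{-\ell/2})]$, the summand in the
identities of McShane, Mirzakhani and Tan--Wong--Zhang \cite{mc}. The deformed
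function occurs as the integral kernel of the recursion for quantum volumes in
\cite{ce}. Eq.~\ref{mcs} shows that it obeys an identity among the
noncommuting length operators themselves.

\subsection{Generating the Quantum Modular Group}

Suppose that a unitary representation $U$ of $\Gamma$ has vectors $\xi_j$ with
\be
\sum_j\sum_{\gamma\in\Gamma}|\langle\xi_j,U(\gamma)\psi\rangle|^2=\|\psi\|^2
\quad\hbox{for all }\psi .
\label{frame}
\ee
Then it embeds in a multiple of the regular representation, and
$d=\sum_j\|\xi_j\|^2$ is its von Neumann dimension, which is independent of the
$\xi_j$. All nontrivial conjugacy classes of $\Gamma$ are infinite, so its von
Neumann algebra is a factor. By the theorem of Murray and von Neumann, two such
representations are unitarily equivalent if and only if their dimensions agree
\cite{jo}.

Identify $\cH_\lambda$ with $L^2((0,\infty),d(s^2))$, and let $e_j$ be the
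indicator function of $j\le s^2<j+1$. The vectors $D^ne_j$, $n\in\IZ$,
$j\ge0$, form an orthonormal basis. So Eq.~\ref{mcs} is Eq.~\ref{frame} with
$\xi_j=f^{1/2}e_j$. An integration by parts and Eq.~\ref{phi} give
\be
d=\int_0^\infty f(s)\,2s\,ds
=\frac1{4\pi\lambda}\int_{-\lambda}^{\lambda}\theta(y)\,dy=\frac{k-1}{12},
\qquad k=1+\lambda^2+\frac{b^2+b^{-2}}4 .
\label{dim}
\ee
In the range of Eq.~\ref{par}, $k$ takes every value above $1+b^2/4$. The
number $d$ is twice the quantum volume ${\sf V}^{(b)}_{1,1}(\lambda)$, obtained
in \cite{ce} from an index theorem on moduli space. The factor two is the order
of the centre of SL$(2,\IZ)$.

For real $k>1$ let $\cA_k$ be the space of holomorphic functions on the upper
half plane which are square integrable for $(\im\tau)^{k-2}d^2\tau$. It carries
the irreducible discrete series representation of the universal cover of
SL$(2,\IR)$. In the normalisation of Eq.~\ref{alg}, $j_0$ has eigenvalues
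$\hbar(k+2n)$, $n\ge0$, and
\be
j_aj^a=\hbar^2\,[1-(k-1)^2].
\label{cask}
\ee
The operators of Eq.~\ref{gen} give a projective representation of $\Gamma$ on
$\cA_k$, which again becomes a true one after rescaling. Its dimension is known
to be $(k-1)/12$ \cite{jo}. Indeed the normalised coherent states resolve the
identity with density $(k-1)/4\pi$ per unit hyperbolic area, and a fundamental
domain has area $\pi/3$.

By Eq.~\ref{dim} there is therefore a unitary map
$\Omega:\cH_\lambda\to\cA_k$ intertwining the two actions of $\Gamma$. Define
\be
j_a^-=\Omega^{-1}j_a\Omega\ \hbox{ on }\cH_{\lambda^-},\qquad
j_a^+=-\overline{\Omega^{-1}j_a\Omega}\ \hbox{ on }\overline{\cH}_{\lambda^+}.
\label{j}
\ee
These are time-independent self-adjoint operators of the holonomy
representation. They satisfy Eq.~\ref{alg}, act irreducibly on the tensor
product, and generate the modular group by Eq.~\ref{gen}. Eqs.~\ref{par},
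\ref{dim} and \ref{cask} give Eq.~\ref{cas}.

For uniqueness, take any irreducible unitary representation of the covering
group on $\cH_\lambda$ which restricts projectively to $U$. Integrate
Eq.~\ref{frame} over the finite volume quotient
$\Gamma\backslash{\rm PSL}(2,\IR)$. This shows that the matrix elements of a
nonzero $\xi_j$ are square integrable on ${\rm PSL}(2,\IR)$. The only
irreducible representations with this property are the $\cA_{k'}$, $k'>1$, and
their conjugates \cite{pu}. Equality of dimensions forces $k'=k$. This
completes the proof of the statement in Section~1.

The empty torus appears at $\lambda=i(b^{-1}-b)/2$, a cone angle
$2\pi-\hbar/2\alpha$ with vanishing classical deficit. There the difference
operator of Eq.~\ref{mac} acts on the odd function $\sinh(2\pi s/b)\,a(s)$ as
the sum of the shifts by $\pm ib/2$. This is $2\cosh(r_1/2)$, with $r_1$
conjugate to $r_2$ as in \cite{mn}. Correspondingly $k=3/2$, the space
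$\cA_{3/2}$ consists of the odd oscillator states, and Eq.~\ref{cask} returns
$3\hbar^2/4$.

\section{Extension to so(2,3)}

The four generators $\bar H,v_a$ which complete so$(2,3)$ in \cite{mn} are
spinors under each SL$(2,\IR)$. In any unitary representation of the covering
group they therefore anticommute with $(U_S^-)^2$. By Eq.~\ref{rel} this
operator is a scalar at fixed $\lambda^\pm$. If the four generators preserved
$\lambda^\pm$ they would vanish, and so would their commutators, which span the
$j_a^\pm$. Thus no extension of Eq.~\ref{j} to so$(2,3)$ exists at fixed mass
and spin.

An extension does exist if the mass may change. For $\Delta>1/2$, so$(2,3)$ has
an irreducible unitary scalar representation of lowest energy $\Delta$, freely
generated by three commuting raising operators of spins $0,\pm1$ \cite{ev}.
Here energy and spin are $(j_0^-\mp j_0^+)/2\hbar$. Counting them by powers of
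$t$ and $y$, the character is
\be
\frac{t^\Delta}{(1-t)(1-ty)(1-t/y)}
=\sum_{n\ge0}\frac{t^{\Delta+n}}{(1-ty)(1-t/y)} .
\label{char}
\ee
The $n$th term is the character of
$\overline{\cA}_{\Delta+n}\otimes\cA_{\Delta+n}$. By unitarity the restriction
to so$(2,2)$ is the direct sum of these representations. Now take
$\Delta>1+b^2/4$, and let $\lambda_n$ correspond to $k=\Delta+n$ in
Eq.~\ref{dim}. By Section~2.4 the tower of spinless sectors
\be
\bigoplus_{n\ge0}\overline{\cH}_{\lambda_n}\otimes\cH_{\lambda_n},\qquad
\ell_{n+1}^2-\ell_n^2=\frac{4\pi\hbar}{\alpha},
\label{tower}
\ee
carries an irreducible unitary representation of so$(2,3)$, whose so$(2,2)$
subalgebra generates the modular group in every sector. The even states of
\cite{mn} form the limiting representation $\Delta=1/2$, Dirac's singleton
\cite{ev}, for which only the terms $k=1/2$ and $3/2$ remain.

In contrast to the empty torus, the four extra generators on Eq.~\ref{tower}
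change the mass, so none of them is the ADM Hamiltonian. The map $\Omega$ is
obtained from a classification theorem, and is fixed only up to a unitary
operator commuting with $\Gamma$. Closed expressions for the $j_a^\pm$ in
holonomy or ADM variables are not obtained here. The condition $b\le1/2$ enters
only in the proof of Eq.~\ref{decay}, and elsewhere $b<1$ suffices. The range
$\alpha<\hbar/\pi$ and higher genus remain open.

\end{document}
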